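# Ramsey interferometry with disordered Rydberg atoms beyond the Ising model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the Ramsey signal of a frozen random gas in $d$ dimensions for pulses of any shape and for any two-body interaction bounded by $Cr^{-\alpha}$, $\alpha>d$. We prove that the signal has a thermodynamic limit and is analytic in the density at every delay $\tau$. It is given by a resummation of few-body terms that converges geometrically in the number of atoms retained. The known stretched exponential is the Ising special case. We show that spin exchange can break this law at second order in the density, and that for XX and generic XYZ interactions the mean squared single-atom coherence decays no faster than $\tau^{-d/\alpha}/\ln\tau$.

## I. Introduction

Ramsey interferometry gives direct access to the loss of coherence in strongly interacting Rydberg gases [1–4]. For an Ising Hamiltonian and instantaneous pulses, the signal of one atom is a product over its neighbors. Sommer *et al.* [1] averaged this product over random positions and obtained the contrast and phase in closed form. For an interaction $r^{-\alpha}$ the result is a stretched exponential with exponent $d/\alpha$. Related formulas were known in magnetic resonance [5], and Schultzen *et al.* [6] extended them to all $\alpha\ge d$ and to the single-atom purity.

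The product form is lost when the atoms exchange excitations or interact during the pulses. Experiments [3,4] and semiclassical simulations [7] nevertheless find stretched exponentials for XX, XXZ and XYZ interactions, and the law has been conjectured to extend to nonintegrable systems [6]. The available theory consists of pair models [4], cluster approximations [8,9], and a formal concentration expansion carried to second order [10]. Convergent expansions are known for lattice and all-to-all systems [11–13]. They rely on a uniform bound on the interaction energy per spin. In a random gas this energy is unbounded and has infinite mean.

The key result of this paper is a formula for the Ramsey signal of such a gas that is valid at every delay and density, with a proven error bound. It requires neither commuting interactions nor short pulses. To our knowledge it is the first proof that the concentration expansion converges for these systems, and the first that the expansion determines the signal at all times. We also prove that the stretched exponential is not an exact law for broad classes of non-Ising interactions.

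We define the model in Sec. II and state the general result in Sec. III. Section IV recovers the Ising solution, and Sec. V treats power-law interactions with spin exchange. The proofs are in Appendices A–E.

## II. Model

Let atom $0$ sit at the origin. The other atoms form a Poisson process of density $n$ in a bounded region $\Lambda\subset\mathbb R^d$. Each atom has finitely many levels and starts in the same state $\rho$. A set $X$ of atoms evolves under ($\hbar=1$)

$$H_X(t)=\sum_{j\in X}b_j(t)+\sum_{j<k}h_{jk},\qquad \|h_{jk}\|\le u_{jk}\equiv \frac{C}{r_{jk}^{\alpha}},\qquad\alpha>d. \tag{1}$$

The interaction $h_{jk}$ depends on $\mathbf r_j-\mathbf r_k$ and is otherwise arbitrary. The single-atom term $b(t)$ describes any pulse sequence, finite or instantaneous, so blockade during the pulses is included.

Equation (1) covers the van der Waals, hybrid, and one- and two-dimensional dipolar interactions of Ref. [1], with or without anisotropy. It excludes the pure $r^{-3}$ interaction in three dimensions. There the isotropic Ising phase already diverges with system size [1], so the condition $\alpha>d$ cannot simply be dropped.

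For an operator $O$ on atom $0$ with $\|O\|\le1$, the signal after a time $\tau$ is

$$F(X)=\mathrm{tr}\left[\rho^{\otimes X}O(\tau)\right]. \tag{2}$$

We denote its average over positions by $\bar F_\Lambda$. The choice $O=|e\rangle\langle e|$ gives the population after the probe pulse. For two-level atoms with excited population $p_e=1-p_g\in(0,1)$ after an ideal pump pulse, the choice $O=\sigma_+$ gives the modulation

$$G(X)=F(X)/F(\{0\}). \tag{3}$$

The contrast is $\mu=|\bar G|$ and the phase is $\nu=\arg\bar G$.

The quantity $|F|^2$ is also of the form (2). It is the signal of two copies of each atom, with interaction $h\otimes1+1\otimes h$ and observable $O\otimes O^\dagger$. Section III therefore applies to the mean squared single-atom contrast and to the purity, with $C$ replaced by $2C$.

We write $v_d$ for the volume of the unit ball and set

$$\beta=\frac d\alpha,\qquad \kappa=\frac{v_d}{1-\beta},\qquad \xi=n\kappa(2C\tau)^\beta .$$

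## III. General expression for the Ramsey signal

Define the connected part of the signal and its integrals by

$$F^{c}(X)=\sum_{0\in X'\subseteq X}(-1)^{|X\setminus X'|}F(X'),\qquad c_k=\frac1{k!}\int d\mathbf r_1\cdots d\mathbf r_k\,F^{c}(\{0,1,\dots,k\}). \tag{4}$$

The coefficient $c_k$ involves the dynamics of at most $k+1$ atoms.

**Few-body terms.** The integrals in Eq. (4) converge absolutely over all space, and (Appendix B)

$$|c_k|\,n^k\le(2e\xi)^k. \tag{5}$$

**Arbitrary delay.** For any $n,\tau>0$ let

$$\lambda=\frac{\beta}{1-\beta}\,C\,(8v_dn)^{1/\beta},\qquad \eta=\tfrac14e^{-\lambda\tau}. \tag{6}$$

Regard $\bar F_\Lambda$ as a function of a complex density $z$. As $\Lambda$ increases to $\mathbb R^d$, it converges locally uniformly in the ellipse

$$|z|+|z-n|<n\cosh(\eta/2). \tag{7}$$

The limit $\bar F$ is analytic there and does not depend on the shape of $\Lambda$. It obeys $|\bar F|\le30/\eta$, and its Taylor coefficients at $z=0$ are the $c_k$ (Appendix C).

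The ellipse contains the whole segment $[0,n]$. If a power series continues analytically along a segment from the origin, Mittag-Leffler's method sums it to that continuation [14]. Hence, for every density and delay,

$$\boxed{\ \bar F=\lim_{\delta\to0^+}\sum_{k=0}^\infty\frac{c_k\,n^k}{\Gamma(1+\delta k)}\ } \tag{8}$$

For $2e\xi<1$ one may set $\delta=0$.

A version with finitely many terms follows by conformal mapping, as used for lattice dynamics in Ref. [11]. Let $\varphi$ map the unit disk conformally onto the ellipse $|z|+|z-1|<\cosh(\eta/2)$, with $\varphi(0)=0$ and $q=\varphi^{-1}(1)\in(0,1)$. Let $w_{Mk}$ be the degree-$M$ Taylor polynomial of $\varphi^k$, evaluated at $q$. The Taylor coefficients of $\bar F(n\varphi(\cdot))$ are bounded by $30/\eta$, so truncating that series gives

$$\boxed{\ \Big|\bar F-\sum_{k=0}^{M}w_{Mk}\,c_k\,n^k\Big|\le\frac{30}{\eta}\,\frac{q^{M+1}}{1-q}\ } \tag{9}$$

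Equations (8) and (9) are the main result. The weights depend only on $\eta$, and not on the pulses, the initial state or the operator form of the interaction. At fixed $n$ and $\tau$, an accuracy $\varepsilon$ requires the dynamics of only $O(\ln1/\varepsilon)$ atoms. The constants are not optimized, and $q$ approaches $1$ rapidly when $\lambda\tau\gg1$.

## IV. Comparison to the Ising solution

For $h_{jk}=U_{jk}|ee\rangle\langle ee|$ and instantaneous pulses, one has $G=\prod_k(p_g+p_ee^{iU_{0k}\tau})$ [1]. Its connected part is $\prod_kp_e(e^{iU_{0k}\tau}-1)$. The coefficients $g_k=c_k/c_0$ therefore obey $g_k=g_1^k/k!$, and Eq. (8) becomes

$$\bar G=e^{ng_1}=\exp\Big[np_e\int d\mathbf r\,\big(e^{iU(\mathbf r)\tau}-1\big)\Big]. \tag{10}$$

This is the large-$N_0$ limit of the formula $(p_g+p_e\gamma)^{N_0-1}$ of Ref. [1]. In general the $g_k$ do not factorize, and Eq. (8) replaces the exponential.

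## V. Power-law interactions

We now take instantaneous pulses, $b=0$ in the rotating frame, and an interaction homogeneous of degree $-\alpha$.

### A. Scaling law

Multiplying all distances by $\ell$ and the delay by $\ell^\alpha$ leaves $F$ unchanged. Thus $c_k\propto\tau^{k\beta}$ and

$$\bar F=\Phi(n\tau^\beta), \tag{11}$$

where $\Phi$ is real analytic on all of $[0,\infty)$. Every decay time scales as $n^{-\alpha/d}$, as in the Ising case. The averaged signal has no singularity at any $\tau>0$, and its values on any interval of delays determine it at all delays.

### B. Short delays

Consider the interaction

$$h=\frac1{r^\alpha}\Big[U|ee\rangle\langle ee|+V\big(|eg\rangle\langle eg|+|ge\rangle\langle ge|\big)+W\big(|eg\rangle\langle ge|+|ge\rangle\langle eg|\big)\Big]. \tag{12}$$

The Ising model of Ref. [1] has $V=W=0$. The XXZ model has $U=0$, $V=-J_\parallel/2$ and $W=J_\perp/2$.

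A pair stays in its symmetric subspace, which gives

$$G(\{0,1\})=p_ge^{i\omega_1\tau/r^\alpha}+p_ee^{i\omega_2\tau/r^\alpha},\qquad \omega_1=V+W,\quad\omega_2=U-V-W.$$

Using $\int d\mathbf r\,(e^{i\omega\tau/r^\alpha}-1)=-v_d\Gamma(1-\beta)(-i\omega\tau)^\beta$ and Eq. (5), we find

$$\ln\mu+i\nu=-nv_d\Gamma(1-\beta)\Big[p_g(-i\omega_1\tau)^\beta+p_e(-i\omega_2\tau)^\beta\Big]+O(\xi^2). \tag{13}$$

The first term is the familiar pair approximation, now with a proven error. The initial stretching exponent is exactly $d/\alpha$, except at the Heisenberg point $\omega_1=\omega_2=0$, where nothing evolves.

### C. Breakdown of the exponential form

Suppose $|V|<|W|$. This includes the Ising model with any added exchange term. It also includes every XXZ model with $|J_\parallel|<|J_\perp|$, such as that of Refs. [3,4]. We show in Appendix D that

$$2g_2\ne g_1^2\quad\text{for all but at most two values of }p_e. \tag{14}$$

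For all other $p_e$, the complex signal $\bar G$ is not a stretched exponential on any interval of delays. Indeed, by analyticity it would then be one for all $\tau>0$. Equation (13) would force it to equal $e^{ng_1}$, in contradiction with Eq. (14).

### D. Long delays

Consider next a nonzero XYZ interaction

$$h=r^{-\alpha}\left(C_x\,\sigma_x\otimes\sigma_x+C_y\,\sigma_y\otimes\sigma_y+C_z\,\sigma_z\otimes\sigma_z\right). \tag{15}$$

We assume that, for each axis, either its coefficient vanishes or the other two coefficients differ in modulus. This holds for resonant exchange (XX, with $C_x=C_y$ and $C_z=0$) and whenever the three moduli are distinct. It fails for the Ising model.

Let $\mathrm{tr}(\rho O)\ne0$ and $x=n(C\tau)^\beta$. We prove in Appendix E that there are constants $c>0$ and $x_0$ with

$$\overline{|F|^2}\ \ge\ \frac{c}{x\ln x}\qquad\text{for all }x\ge x_0. \tag{16}$$

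In the Ising model the mean squared coherence decays as $e^{-\mathrm{const}\cdot x}$ [6]. Here it has a tail that is at least algebraic. By Eq. (11), it cannot coincide with a decaying stretched exponential on any interval.

For the van der Waals XX and generic XYZ gases of Ref. [7], the mean purity thus exceeds $1/2$ by at least $\mathrm{const}/(\sqrt\tau\ln\tau)$ at long times. The fits reported there can be good approximations over a finite window, but they are not the asymptotic law.

The tail is carried by close pairs, whose levels are not shifted by the other atoms at first order. Protection of this kind has been observed in a rare-earth magnet [15], and nearly conserved pairs underlie the model of Ref. [4]. Equation (16) is a bound for the full interacting gas, without a pair approximation.

## VI. Conclusions

We have extended the continuum formula for the Ramsey signal from the Ising model to all two-body interactions with $\alpha>d$ and to arbitrary pulses. The scaling variable $n\tau^{d/\alpha}$ and the initial exponent survive spin exchange, while the exponential form in general does not.

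Several questions remain open. We have not treated $\alpha=d$, correlated positions or atomic motion. We have not located the possible exceptions in Eq. (14), which may include $p_e=1/2$. Equation (16) is a lower bound that need not be sharp, and it does not cover XXZ interactions with $J_\parallel\neq0$.

## Appendix A: Expansion in growing clusters

We iterate Duhamel's formula, as in path expansions for Lieb–Robinson bounds [16], but we never expand in the coupling between nearby atoms.

Fix a length $a$. Call a bond *short* if $r_{jk}\le a$ and *long* otherwise. The components connected by short bonds are called *groups*. Let $B(S)$ be the set of points within distance $a$ of a set $S$ of atoms.

Let $\mathcal U_S(s,s')$ be the propagator of $\partial_sA=i[H_S(\tau-s),A]$. It preserves the operator norm, and $O(\tau)=\mathcal U_X(\tau,0)O$. If $A$ acts only on $S\subseteq X$, then

$$\mathcal U_X(\tau,s')A=\mathcal U_S(\tau,s')A+\sum_{j\in S,\,k\in X\setminus S}\int_{s'}^\tau ds\;\mathcal U_X(\tau,s)\,i\big[h_{jk},\mathcal U_S(s,s')A\big]. \tag{A1}$$

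Start with $S=S_0$, the group of atom $0$. In each term of the sum, add the whole group of $k$ to $S$ and apply Eq. (A1) again. The iteration ends because $X$ is finite.

Each resulting term is labeled by a *history*. This consists of times $0=s_0<s_1<\dots<s_m<\tau$, sets $S_0\subset\dots\subset S_m$, and long bonds $(j_i,k_i)$ with $j_i\in S_{i-1}$, where $S_i\setminus S_{i-1}$ is the group of $k_i$. Its contribution to $F$ depends only on the atoms in $S_m$, and its modulus is at most the *weight*

$$\prod_{i=1}^m2u_{j_ik_i}. \tag{A2}$$

If we stop the iteration at a given history, the last propagator is $\mathcal U_X$ instead of $\mathcal U_{S_m}$, and the same bound holds. Sums over histories always include the time integrals.

Let $\Psi(S)$ be the sum of the contributions of all histories that end with $S_m=S$. These histories occur in $X$ exactly when no other atom lies in $B(S)$. With $\theta_S$ the indicator function of $B(S)$,

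$$F(X)=\sum_{0\in S\subseteq X}\Psi(S)\prod_{l\in X\setminus S}\big[1-\theta_S(\mathbf r_l)\big]. \tag{A3}$$

## Appendix B: Bound on the few-body terms

We derive a dynamical analog of the tree-graph inequality of statistical mechanics [17]. Choose $a=(2C\tau)^{1/\alpha}$. Then $\min(1,2\tau u_{jk})$ equals $1$ on short bonds and $2\tau u_{jk}$ on long bonds. Inserting Eq. (A3) into Eq. (4) gives

$$F^c(X)=\sum_{0\in S\subseteq X}\Psi(S)\prod_{l\in X\setminus S}\big[-\theta_S(\mathbf r_l)\big].$$

Fix an $S$ that contributes. The $m$ long bonds of a history join the groups of $S$ into a tree. A given set of bonds occurs in at most $m!$ orders, each with time volume $\tau^m/m!$. It therefore contributes at most $\prod2\tau u_{jk}$.

Now fix a spanning tree of short bonds in each group of $S$, and one short bond from each $l\in X\setminus S$ to $S$. Adding these bonds maps distinct sets of long bonds to distinct spanning trees $\mathcal T$ of $X$. For $|X|=k+1$ there are $2^k$ choices of $S$, so

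$$|F^c(X)|\le2^k\sum_{\mathcal T}\prod_{(j,l)\in\mathcal T}\min(1,2\tau u_{jl}). \tag{B1}$$

For any $y>0$,

$$\int d\mathbf r\,\min(1,yr^{-\alpha})=\kappa y^\beta. \tag{B2}$$

Each tree thus integrates to $(\xi/n)^k$. There are $(k+1)^{k-1}\le e^kk!$ trees, which proves Eq. (5).

In a bounded region, expanding the Poisson weights gives the entire function

$$\bar F_\Lambda(z)=\sum_kc_k^\Lambda z^k,$$

where $c_k^\Lambda$ is the integral (4) restricted to $\Lambda^k$. By Eq. (B1) and dominated convergence, $c_k^\Lambda\to c_k$.

## Appendix C: Continuation to arbitrary delay

Unitarity has been used before to iterate short-time expansions with bounded couplings [18]. Here we use it to stop each history when it becomes too large. This yields polynomial approximations to $\bar F_\Lambda$ that are uniform in $\Lambda$.

Choose $a$ such that $nv_da^d=1/8$, and consider first a real density $z\in[0,n]$. We use the Mecke formula [19]: the mean of a sum over $k$-element subsets of a Poisson process equals $z^k/k!$ times the integral over $k$ points added to the process. In particular, given a history ending in $S$, the remaining atoms form a Poisson process on $\Lambda\setminus B(S)$.

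**Size of a group.** The size of the group $Q$ of a given atom is stochastically dominated by the total progeny of a branching process with Poisson offspring of mean $1/8$. The mean of $e^{\text{progeny}}$ is the limit of the iteration $\chi\mapsto e^{1+(\chi-1)/8}$, started at $\chi=e$. Since $e^{11/8}<4$, we have

$$\mathbb E\,e^{|Q|}\le4. \tag{C1}$$

For one step from a set $S$, with $Q_k$ the group of $k$, the Mecke formula then gives

$$\mathbb E\sum_{j\in S,\,k\notin S}2u_{jk}\,e^{|Q_k|}\le8n|S|\int_{r>a}d\mathbf r\,\frac{C}{r^\alpha}=\lambda|S|, \tag{C2}$$

with $\lambda$ as in Eq. (6).

**Stopping rule.** Let $K(s)=K_0e^{\lambda s}$ with $K_0\geq0$. Stop a history at the first index $i\ge0$ for which $|S_i|>K(s_i)$. Let $F_K$ be the sum of the contributions of the histories that are never stopped. By Appendix A, $|F-F_K|$ is at most the total weight of the stopped histories.

For a history that has reached $S$ at time $s$, let $R_m(S,s)$ be the mean total weight of its continuations that are stopped within $m$ further steps. We set $R_m=1$ if $|S|>K(s)$. We claim that

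$$R_m(S,s)\le e^{|S|-K(s)}.$$

This is clear if $|S|>K(s)$. Otherwise $R_0=0$, and $\lambda|S|\le K'(s')$ for all $s'\ge s$. Induction and Eq. (C2) give

$$R_{m+1}(S,s)\le\int_s^\tau ds'\,\lambda|S|\,e^{|S|-K(s')}\le\int_s^\tau ds'\,K'(s')\,e^{|S|-K(s')}\le e^{|S|-K(s)}.$$

Letting $m\to\infty$ and averaging over $S_0$ with Eq. (C1), we obtain

$$|\bar F_\Lambda(z)-\bar F_K(z)|\le4e^{-K_0},\qquad0\le z\le n. \tag{C3}$$

Similarly, each step of a history that is never stopped multiplies the mean weight by at most $K'(s)\,ds$. The mean total weight of these histories is therefore at most $\sum_mK(\tau)^m/m!=e^{K(\tau)}$.

**Complex densities.** Let $\Psi_K(S)$ be the part of $\Psi(S)$ that comes from histories that are never stopped. It vanishes for $|S|>K(\tau)$. With $S=\{0,\dots,k\}$, the Mecke formula gives

$$\bar F_K(z)=\sum_k\frac{z^k}{k!}\int_{\Lambda^k}d\mathbf r_1\cdots d\mathbf r_k\,\Psi_K(S)\,e^{-z|\Lambda\cap B(S)|},$$

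which is entire in $z$. Since $n|B(S)|\le|S|/8$, for $|z|\le en$ we have

$$\big|z^ke^{-z|\Lambda\cap B(S)|}\big|\le n^ke^{-n|\Lambda\cap B(S)|}\,e^{|S|+(1+e)|S|/8}.$$

The last factor is at most $e^{3K(\tau)/2}$. Together with the bound on the mean weight at density $n$, this gives

$$|\bar F_K(z)|\le e^{5K(\tau)/2},\qquad|z|\le en. \tag{C4}$$

**Polynomial approximation.** For an integer $L\ge0$ choose $K_0=\eta L$, so that $K(\tau)=L/4$. Let $P_L$ be the degree-$L$ Taylor polynomial of $\bar F_K$. By Eq. (C4) and Cauchy's estimate,

$$|\bar F_K-P_L|\le e^{5L/8}\sum_{k>L}e^{-k}\le e^{-\eta L}\quad\text{on }[0,n].$$

Combining this with Eq. (C3),

$$|\bar F_\Lambda-P_L|\le5e^{-\eta L}\quad\text{on }[0,n]. \tag{C5}$$

Bernstein's lemma [20] states that a polynomial of degree $L$ bounded by $1$ on $[0,n]$ is bounded by $e^{\eta L/2}$ in the ellipse (7). We apply it to $P_L-P_{L-1}$, which is at most $10e^{-\eta(L-1)}$ on the segment. The series $P_0+\sum_{L\ge1}(P_L-P_{L-1})$ then converges uniformly in the ellipse. Its sum equals $\bar F_\Lambda$ on the segment and hence throughout the ellipse. Since $\eta\le1/4$,

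$$|\bar F_\Lambda|\le6+\frac{10e^{\eta}}{e^{\eta/2}-1}\le\frac{30}{\eta}.$$

This bound does not depend on $\Lambda$. By Appendix B, all Taylor coefficients at the interior point $z=0$ converge. Montel's theorem and the identity theorem now give locally uniform convergence to a unique analytic function with coefficients $c_k$. This proves the statements of Sec. III.

## Appendix D: The three-body term

From Eq. (4), with subscripts listing the atoms present,

$$\Delta(\tau)\equiv2g_2-g_1^2=\int d\mathbf r_1d\mathbf r_2\,\big(G_{012}-G_{01}G_{02}\big).$$

The interaction (12) conserves the number of excitations, so the integrand is a polynomial of degree at most two in $p_e$. It suffices to show that $\Delta\ne0$ at $p_e=0$.

By Eq. (B1) and interpolation in $p_e$, the integral of the modulus is at most $\mathrm{const}\,|\tau|^{2\beta}$, also at $p_e=0$. Moreover $\Delta(\tau)=\Delta(1)\tau^{2\beta}$ for $\tau>0$, and $\Delta(-\tau)=\Delta(\tau)^*$. Thus $\Delta$ vanishes either for all $\tau$ or for no $\tau\neq0$. Reversing all couplings conjugates $\Delta$, so we may take $W>|V|$.

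At $p_e=0$ only a single excitation matters, and

$$G_{012}=\mathbf 1^{\top}e^{i\mathsf h\tau}\mathbf e_0,\qquad \mathsf h_{jk}=Wr_{jk}^{-\alpha}\ \ (j\ne k),\qquad\mathsf h_{jj}=V\sum_{k\ne j}r_{jk}^{-\alpha}.$$

Here $\mathbf 1=(1,1,1)^\top$ and $\mathbf e_0=(1,0,0)^\top$. The product $G_{01}G_{02}$ oscillates at the positive frequency $(V+W)(r_1^{-\alpha}+r_2^{-\alpha})$.

Choose a rapidly decreasing function $\zeta(\tau)$ whose transform $\hat\zeta(\epsilon)=\int d\tau\,\zeta(\tau)e^{i\epsilon\tau}$ is smooth, nonnegative and compactly supported in $\epsilon<0$. The product term drops out, and Fubini's theorem gives

$$\int d\tau\,\zeta\Delta=\int d\mathbf r_1d\mathbf r_2\;\mathbf 1^\top\hat\zeta(\mathsf h)\,\mathbf e_0=\frac13\int d\mathbf r_1d\mathbf r_2\;\mathbf 1^\top\hat\zeta(\mathsf h)\,\mathbf 1. \tag{D1}$$

In the last step we averaged over which atom sits at the origin, a change of variables with unit Jacobian. The final integrand is continuous and nonnegative. We need only one configuration in which $\mathsf h$ has a negative eigenvalue whose eigenvector is not orthogonal to $\mathbf 1$.

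Take three distinct distances, with atom $2$ far from the other two. Then $\mathsf h$ has an eigenvalue $\epsilon$ close to $(V-W)r_{01}^{-\alpha}<0$. Let $J_j$ be the value of $r^{-\alpha}$ for the pair that does not contain $j$, and let $\Sigma=J_0+J_1+J_2$.

Suppose the eigenvector $\psi$ were orthogonal to $\mathbf 1$. It would also be orthogonal to $\mathsf h\mathbf 1$, whose components are $(V+W)(\Sigma-J_j)$. Hence

$$\psi\propto(J_1-J_2,\;J_2-J_0,\;J_0-J_1).$$

The three components of $\mathsf h\psi=\epsilon\psi$ then read

$$\epsilon=(V-W)\Sigma+(2W-V)J_j,\qquad j=0,1,2.$$

This is impossible, because $2W\ne V$ and the $J_j$ are distinct. Choosing $\hat\zeta(\epsilon)>0$ makes Eq. (D1) strictly positive, which proves Eq. (14).

## Appendix E: The long-delay bound

Choose units with $n=1$ and $\|h\|=r^{-\alpha}$, and let $\Lambda$ contain the unit ball. Below, "const" depends only on $d$, $\alpha$ and the ratios of the couplings.

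We keep only configurations in which the unit ball contains exactly one further atom, labeled $1$, with $J=r_1^{-\alpha}\in[J_0,2J_0]$ and $J_0\ge2^\alpha$. The atoms outside the unit ball form the bath and are independent of this event. Write

$$H=H_0+I,\qquad H_0=h_{01}+H_{\rm bath},\qquad I=\sum_kI_k,\qquad I_k=h_{0k}+h_{1k}.$$

Since $r_1\le1/2$, we have $\|I_k\|\le(1+2^\alpha)r_k^{-\alpha}$. Under $H_0$ alone the signal is $f(J\tau)$, where $f$ is a trigonometric polynomial with $f(0)=\mathrm{tr}(\rho O)\ne0$. The mean of $|f|^2$ over $[\theta,2\theta]$ therefore tends to some $m>0$ as $\theta\to\infty$.

**Decoupling of the pair.** The Bell states diagonalize $h_{01}$. Applying $\sigma_z$ to either atom maps a Bell state to another one and changes the energy by $\pm2J(C_x\pm C_y)$, and likewise for the other axes. By the assumption below Eq. (15), every Pauli operator of the pair that occurs in $I_k$ connects only states of different energy. Dividing matrix elements by these energy differences gives an operator $T_k$ on atoms $0,1,k$ with

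$$[h_{01},T_k]=I_k,\qquad\|T_k\|\le\mathrm{const}\;r_k^{-\alpha}/J_0.$$

Let $D_k=\sum_lr_{kl}^{-\alpha}$, summed over the other bath atoms. Then $\|[H_{\rm bath},T_k]\|\le2D_k\|T_k\|$. We make a Schrieffer–Wolff transformation only for those atoms that are not strongly coupled within the bath:

$$T=\sum_{D_k\le J_0}T_k,\qquad Z=I-[H_0,T]=\sum_{D_k>J_0}I_k-\sum_{D_k\le J_0}[H_{\rm bath},T_k].$$

These operators satisfy $(1+T)H-H_0(1+T)=Z+TI$. Integrating the time derivative of $e^{iH_0t}(1+T)e^{-iHt}$ gives

$$\big\|e^{-iH\tau}-e^{-iH_0\tau}\big\|\le2\|T\|+\tau\big(\|Z\|+\|T\|\,\|I\|\big)\le\frac{\mathrm{const}}{J_0}\Big[\Sigma_1+\tau\big(\Sigma_2+\Sigma_1^2\big)\Big], \tag{E1}$$

where

$$\Sigma_1=\sum_kr_k^{-\alpha},\qquad\Sigma_2=\sum_kr_k^{-\alpha}\min(J_0,D_k).$$

**Typical baths.** The mean of $\Sigma_1$ is bounded uniformly in $\Lambda$, so $\Sigma_1\le\mathrm{const}$ with probability at least $3/4$.

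Let $D=\sum_lr_l^{-\alpha}$ for a unit-density Poisson process in all space. It stochastically dominates $D_k$ for an atom added at any given position. Subadditivity of $\min(1,\cdot)$, the Mecke formula and Eq. (B2) give $\mathbb P(D>y)\le\kappa y^{-\beta}$. Consequently

$$\mathbb E\min(J_0,D)^\beta\le1+\kappa\beta\ln J_0.$$

The same three steps give

$$\mathbb P(\Sigma_2>y)\le\kappa y^{-\beta}\,\mathbb E\min(J_0,D)^\beta\le\kappa y^{-\beta}(1+\kappa\beta\ln J_0).$$

Hence $\Sigma_2\le\mathrm{const}\,(\ln J_0)^{1/\beta}$ with probability at least $3/4$. Both bounds hold together with probability at least $1/2$, on an event that does not depend on $\mathbf r_1$.

**Average over pairs.** Set $J_0=A\tau(\ln\tau)^{1/\beta}$. For a large enough constant $A$ and all large $\tau$, the right side of Eq. (E1) is at most $m/64$ on that event. Then $|F-f|\le m/32$, and so $|F|^2\ge|f|^2-m/16$.

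For large $\tau$, the mean of $|f(J\tau)|^2$ over $J\in[J_0,2J_0]$ is at least $m/2$. The volume element is $d\mathbf r_1=v_d\beta J^{-1-\beta}dJ$, and $J^{-1-\beta}$ varies by less than a factor of four on this interval. Therefore

$$\overline{|F|^2}\ge\frac{e^{-v_d}}2\,v_d\beta\,J_0^{-\beta}\Big(\frac m8-\frac m{16}\Big)=\frac{e^{-v_d}v_d\beta\,m}{32A^\beta}\,\frac1{\tau^\beta\ln\tau}.$$

This bound is uniform in $\Lambda$, so it holds for the thermodynamic limit established in Sec. III. Since $x=\tau^\beta$ in these units, this proves Eq. (16).
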